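\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TTHM}{\mathbb{T}_HM}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Boundary regularity for fractional sub-Laplacians}
\author{Claude}
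\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour at non-characteristic boundary points of solutions to the Dirichlet problem for the fractional sub-Laplacian of order $2s$, on a Carnot group of any step. If $d$ is a defining function of the domain, then $u/d^s$ is H\"older continuous up to the boundary when the data are bounded, and smooth when the data are smooth. These are the subelliptic forms of the theorems of Ros-Oton--Serra and Grubb. The second result holds for all coercive even pseudodifferential operators on a filtered manifold. We also show that in step two both results fail at every characteristic point, and that on the Heisenberg group, unlike on $\RR^n$, symmetry of the kernel is not enough for smoothness.
\end{abstract}

\maketitle

\section{Introduction}

This article establishes the fine boundary regularity of solutions to the nonlocal Dirichlet problem
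\begin{equation}\label{eq:dirichlet}
 \cL^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,
\end{equation}
where $\cL\geq0$ is a sub-Laplacian. Throughout, $\Omega=\{d>0\}$, where $d$ is a smooth function whose differential does not vanish on $\{d=0\}$.

For the Laplacian on $\RR^n$ there are two basic theorems. Ros-Oton and Serra \cite{RS14,RS16} proved that $u/d^s$ is H\"older continuous up to the boundary if $f$ is bounded. Grubb \cite{Gru15}, developing work of Vishik, Eskin and H\"ormander (see \cite{Esk81} and \cite[\S18.2]{Hor85}), proved that $u/d^s$ is smooth if $f$ is smooth. For sub-Laplacians with $s=1$, smoothness at non-characteristic boundary points goes back to Kohn--Nirenberg \cite{KN65} and Derridj \cite{Der71}, and Jerison \cite{Jer81} showed that it can fail at characteristic points.

For fractional sub-Laplacians the interior theory is well developed; see \cite{Fol75,FF15,MPPP23} and the survey \cite{PP23}. The spectrum and heat content of \eqref{eq:dirichlet} are studied in \cite{Sar26,GLPS26}. To our knowledge, however, even the continuity of $u/d^s$ has remained open, already on the first Heisenberg group. We prove the analogues of both Euclidean theorems on all Carnot groups.

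\subsection{The results}

Let $G$ be a Carnot group of dimension at least $2$ and homogeneous dimension $Q$. We write $|g|$ for the Carnot--Carath\'eodory distance from $g$ to the identity $e$. The dilation $\delta_\lambda$, which multiplies the $j$th layer by $\lambda^j$, is an automorphism for every real $\lambda\neq0$.

Fix $0<s<1$. An \emph{admissible kernel} is a smooth positive function $K$ on $G\setminus\{e\}$ with $K(h^{-1})=K(h)$ and $K(\delta_\lambda h)=\lambda^{-Q-2s}K(h)$ for $\lambda>0$. It defines the operator
\[
 L_Ku(g)=\mathrm{p.v.}\int_G\big(u(g)-u(gh)\big)K(h)\,dh .
\]
We call $K$ \emph{even} if $K\circ\delta_{-1}=K$. The operator $\cL^s$ is of this form, with $K$ a multiple of $\int_0^\infty p_t\,t^{-1-s}dt$, where $p_t$ is the heat kernel \cite{FF15}. This kernel is even because $\delta_{-1}$ preserves $\cL$. The conformally invariant fractional sub-Laplacian of the Heisenberg group \cite{FGMT15} also has an even admissible kernel, a multiple of a power of the Kor\'anyi norm \cite{RT16}.

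By a \emph{weak solution near $p\in\partial\Omega$} we mean a real function $u$ with $\int|u|(1+|g|)^{-Q-2s}dg<\infty$ such that, for some neighbourhood $U$ of $p$, we have $u=0$ on $U\setminus\Omega$, $L_Ku=f$ as distributions on $U\cap\Omega$, and
\[
 \zeta u\in L^2,\qquad
 [\zeta u]_s^2:=\iint\frac{|\zeta u(g)-\zeta u(gh)|^2}{|h|^{Q+2s}}\,dg\,dh<\infty
\]
for all $\zeta\in C_c^\infty(U)$. The point $p$ is \emph{non-characteristic} if some horizontal vector at $p$ is transverse to $\partial\Omega$.

\begin{theorem}\label{thm:carnot}
Let $K$ be admissible, and let $u$ be a weak solution near a non-characteristic point $p\in\partial\Omega$. The following hold in a neighbourhood of $p$ in $\overline\Omega$.
\begin{enumerate}
\item[(a)] If $f$ is bounded, then $u/d^s$ is H\"older continuous of every order $\alpha<s$ for the Carnot--Carath\'eodory distance.
\item[(b)] If $f$ is smooth up to the boundary, then $u/d^s$ is H\"older continuous of every order $\gamma<1$ for the Euclidean distance.
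\item[(c)] If $f$ is smooth up to the boundary and $K$ is even, then $u/d^s$ is smooth up to the boundary.
\end{enumerate}
\end{theorem}

Part (c) needs neither a group structure nor a maximum principle. It is a case of the next theorem, whose terms are defined in Section \ref{sec:calculus}.

\begin{theorem}\label{thm:filtered}
Let $P$ be a coercive even pseudodifferential operator of any order $2s>0$ on a filtered manifold $M$, and let $p\in\partial\Omega$ be non-characteristic. Let $u\in W^s_\loc(M)$ vanish outside $\Omega$. Then $Pu|_\Omega$ is smooth up to the boundary near $p$ if and only if $u/d^s$ is.

The same holds for $P=\cL^s$, $s>0$, if $\cL$ is a sub-Laplacian on a closed equiregular sub-Riemannian manifold.
\end{theorem}

\begin{remark}
The two restrictions in Theorem \ref{thm:carnot} are needed. In step two, $u/d^s$ is unbounded at every characteristic point when $u$ is a positive solution with $f\geq0$ (Proposition \ref{prop:characteristic}). On $\RR^n$ every admissible kernel is even, but on the Heisenberg group there are admissible kernels for which the conclusion of (c) is false (Example \ref{ex:odd}).
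\end{remark}

\subsection{Outline of the method}

The Euclidean theory of smooth solutions rests on a factorization of the principal symbol. Our principal symbols are operator valued, and we make no attempt to factor them. Instead we separate the tangential variables $y$ from the normal variable $x=d$.

First we prove smoothness in $y$, by energy estimates in the manner of \cite{KN65}. The difficulty is that translations in $y$ do not preserve the energy space, and $[\partial_y,P]$ can have higher order than $P$. However, the excess has the form $A\partial_y$, with $A$ of lower order than $P$, and this is enough.

After that, only the action of $P$ on the oscillations $e^{i\tau x}b$ matters. To compute it we use the description of the calculus by van Erp and Yuncken \cite{vEY19}. The difference quotient $(x'-x)/t$ is a smooth function on the tangent groupoid, and the non-characteristic condition says that it has no critical points along the fibres. Taylor's formula at $t=0$ then yields a complete expansion in $\tau$ with a scalar leading term. The symmetry $t\mapsto-t$ yields H\"ormander's transmission condition. What remains is a Wiener--Hopf problem in one variable.

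Finally, part (b) of Theorem \ref{thm:carnot} implies a Liouville theorem in half-spaces. Part (a) follows from this by the blow-up method of \cite{RS16}.

\subsection{Structure of the paper}

Section \ref{sec:calculus} collects what we need about the calculus. Sections \ref{sec:expansion}--\ref{sec:normal} prove Theorem \ref{thm:filtered}, and Sections \ref{sec:carnot}--\ref{sec:bounded} prove Theorem \ref{thm:carnot}. Section \ref{sec:sharp} contains the two negative results.

\section{The calculus of a filtered manifold}\label{sec:calculus}

\subsection{The tangent groupoid}

A \emph{filtered manifold} is a manifold $M$ with subbundles $H_1\subseteq\dots\subseteq H_r=TM$ such that brackets of sections of $H_i$ and $H_j$ are sections of $H_{i+j}$, where $H_k=TM$ for $k>r$. We assume $n=\dim M\geq2$. Carnot groups and equiregular sub-Riemannian manifolds are examples, with $H_1$ the horizontal bundle. A point of $\partial\Omega$ is \emph{non-characteristic} if $H_1$ is not tangent to $\partial\Omega$ there.

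The tangent groupoid $\TTHM$ \cite{vEY17} is a manifold obtained from $M\times M\times\RR^\times$ by adding a bundle of nilpotent groups at $t=0$. The map $(z,z',t)\mapsto(z,t)$ extends to a submersion onto $M\times\RR$, whose fibres we simply call the fibres. Choose a local frame $Z_1,\dots,Z_n$ adapted to the filtration, let $w_j$ be the degree of $Z_j$, and put
\[
 \mathrm{Exp}(z,\xi)=\exp\Big(\sum\xi_jZ_j\Big)z,\qquad (\delta_t\xi)_j=t^{w_j}\xi_j .
\]
Then the map
\begin{equation}\label{eq:chart}
 (z,\xi,t)\longmapsto\big(z,\mathrm{Exp}(z,\delta_t\xi),t\big)
\end{equation}
extends across $t=0$ to a chart. The \emph{zoom action} of $\lambda\in\RR^\times$ is $\alpha_\lambda(z,z',t)=(z,z',t/\lambda)$. In the chart it is $(z,\xi,t)\mapsto(z,\delta_\lambda\xi,t/\lambda)$. We use two properties of the smooth structure.
\begin{itemize}
\item[(G1)] Every $\phi\in C^\infty(M\times M)$ extends smoothly to $\TTHM$. If $\phi$ vanishes on the diagonal, then $\phi/t$ extends smoothly too.
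\item[(G2)] If $X$ is a section of $H_1$, then $tX$, acting in $z'$, extends to a smooth vector field tangent to the fibres.
\end{itemize}

\subsection{Pseudodifferential operators}

Let $\PP$ be a properly supported smooth family of distributions on the fibres. It pairs with $\phi\in C^\infty(\TTHM)$ to give $\ip{\PP,\phi}\in C^\infty(M\times\RR)$, and
\begin{equation}\label{eq:push}
 \ip{\alpha_{\lambda*}\PP,\phi}(z,t)=\ip{\PP,\phi\circ\alpha_\lambda}(z,\lambda t).
\end{equation}
For $t\neq0$ we identify the restriction $\PP_t$ with the operator on $M$ having this kernel.

\begin{definition}
For $m\in\RR$, the class $\Psi^m$ consists of the operators $P=\PP_1$ such that $\alpha_{\lambda*}\PP-\lambda^m\PP$ is a smooth density for all $\lambda>0$. We call $P$ \emph{even} if $\PP$ can be chosen so that $\alpha_{-1*}\PP-\PP$ is smooth as well.
\end{definition}

This definition of $\Psi^m$ is that of \cite{vEY19}, which builds on \cite{DS14}. Negative $\lambda$ were used for operators of integer order in \cite{DH20}. We take the following facts from \cite[\S\S4--8]{vEY19} and, for adjoints, \cite[\S3]{DH22}.
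\begin{itemize}
\item[(P1)] The density $\alpha_{\lambda*}\PP-\lambda^m\PP$ depends smoothly on $\lambda>0$. After subtracting a smooth density, $\PP$ is supported in charts of the form \eqref{eq:chart}.
\item[(P2)] We have $\Psi^m\Psi^{m'}\subseteq\Psi^{m+m'}$, $(\Psi^m)^*=\Psi^m$ and $\Psi^{m-1}\subseteq\Psi^m$. Sections of $H_j$ lie in $\Psi^j$. Kernels are smooth off the diagonal.
\end{itemize}
If $\phi$ vanishes on the diagonal, then $(\phi/t)\PP$ satisfies the definition with $m-1$ in place of $m$. Hence:
\begin{itemize}
\item[(P3)] Multiplying a kernel by a smooth function that vanishes on the diagonal lowers its order by one. In particular $[P,\zeta]\in\Psi^{m-1}$ for $P\in\Psi^m$ and $\zeta\in C^\infty(M)$.
\end{itemize}

\subsection{Sobolev spaces}

The next facts are due to Dave and Haller \cite[Theorem A and \S3]{DH22}, and rely on \cite{CGGP92}.
\begin{itemize}
\item[(S1)] For $\nu\in\RR$ there is $\Lambda_\nu\in\Psi^\nu$ with a parametrix in $\Psi^{-\nu}$. Put $W^\nu_\loc=\{u:\Lambda_\nu u\in L^2_\loc\}$, and let $W^\nu_c$ be its compactly supported elements. Then $W^0_\loc=L^2_\loc$, the class $\Psi^m$ maps $W^\nu_\loc$ continuously to $W^{\nu-m}_\loc$, the spaces $W_c^\nu$ and $W^{-\nu}_\loc$ are dual, and $C_c^\infty$ is dense in $W^\nu_c$. For $\nu>\nu'$ the inclusion $W^\nu\subset W^{\nu'}$ is compact on distributions supported in a fixed compact set.
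\item[(S2)] Suppose that the principal symbol of $P\in\Psi^m$ at each point is injective on the smooth vectors of every nontrivial irreducible unitary representation of the osculating group. Then $P$ has a left parametrix in $\Psi^{-m}$.
\end{itemize}

The norm $\|\cdot\|_\nu$ of $W^\nu$ will only be applied to distributions supported in a fixed compact set, and the constants implied by $\lesssim$ may depend on that set. One can take $\|v\|_\nu^2=\|\Lambda_\nu v\|_{L^2}^2+\|Sv\|_{L^2}^2$ with $S$ smoothing. Thus $\|v\|_\nu^2=(Bv,v)$ with $B\in\Psi^{2\nu}$. It follows that $\|v\|_\nu^2\lesssim\|v\|_{\nu+1}\|v\|_{\nu-1}$, and by iteration
\begin{equation}\label{eq:interp}
 \|v\|_{\nu-1}\lesssim\|v\|_\nu^{1-1/k}\,\|v\|_{\nu-k}^{1/k},\qquad k=1,2,\dots
\end{equation}

\begin{definition}
An operator $P\in\Psi^{2s}$, $s>0$, is \emph{coercive} if for each compact set there are $c,C>0$ such that all $v\in W^s_c$ supported in it satisfy
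\begin{equation}\label{eq:garding}
 \re(Pv,v)\geq c\|v\|_s^2-C\|v\|_{s-1}^2 .
\end{equation}
\end{definition}

By Ehrling's lemma, $s-1$ can be replaced by any index less than $s$. By (P3), the condition is independent of the smooth density defining $(\cdot,\cdot)$.

\subsection{Boundary coordinates}\label{sec:coords}

Let $p$ be non-characteristic. Near $p$ there is a section $X$ of $H_1$ with $Xd=1$. A flow box for $X$ gives coordinates $(x,y)$ with $x=d$ and $X=\partial_x$. Reparametrize $x$ and $y$ separately, without changing them near $p$, so that the box becomes all of $\RR^n$. Kernels are smooth off the diagonal, so replacing $P$ by a properly supported operator on the box changes $Pu$ there by a smooth function. In Sections \ref{sec:expansion}--\ref{sec:normal} we may therefore assume that
\[
 M=\RR_x\times\RR^{n-1}_y,\qquad\Omega=\{x>0\},\qquad\partial_x\text{ is a section of }H_1,
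\]
and we use Lebesgue measure. No uniformity at infinity is assumed.

\section{Expansion in the normal frequency}\label{sec:expansion}

\subsection{Oscillatory testing}

For $P\in\Psi^m$ and $\tau\in\RR$ put $P_\tau b=e^{-i\tau x}P(e^{i\tau x}b)$. The proof below adapts to a nonlinear phase the homogeneity argument for full symbols in \cite[\S7.3]{vEY19}.

\begin{proposition}\label{prop:expansion}
There are differential operators $D_j^\pm$ of usual order at most $j$ such that, for every $N$, the operators
\[
 \tau^{N-m}\Big(P_{\pm\tau}-\sum_{j<N}\tau^{m-j}D_j^\pm\Big),\qquad\tau\geq1,
\]
are equicontinuous on $C^\infty(\RR^n)$. If $P$ is even, then
\begin{equation}\label{eq:parity}
 D_j^-=(-1)^jD_j^+\qquad\text{for all }j\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By (G1), $\Phi=(x'-x)/t$ is smooth on $\TTHM$. It satisfies $\Phi\circ\alpha_\lambda=\lambda\Phi$. For $b\in C^\infty(\RR^n)$ define the smooth function
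\begin{equation}\label{eq:F}
 F(z,t,\sigma)=\ip{\PP,e^{i\sigma\Phi}b(z')}(z,t).
\end{equation}
Then $F(z,1,\tau)=P_\tau b(z)$. By \eqref{eq:push}, replacing $\PP$ by $\alpha_{\lambda*}\PP$ replaces $F$ by $F(z,\lambda t,\lambda\sigma)$. Differentiating at $\lambda=1$ and using (P1), we get
\[
 E:=(t\partial_t+\sigma\partial_\sigma-m)F=\ip{\mathbb S,e^{i\sigma\Phi}b(z')},
\]
where $\mathbb S$ is a properly supported smooth density. The vector field $t\partial_{x'}$ is smooth by (G2), and $t\partial_{x'}\Phi=1$. Integration by parts shows that $E$ and all its derivatives decrease rapidly in $\sigma$, locally uniformly in $(z,t)$.

For real $\eta$ we have
\begin{equation}\label{eq:ray}
 \tau^{-m}F(z,\tau\eta,\pm\tau)=F(z,\eta,\pm1)+\int_1^\tau\lambda^{-m-1}E(z,\lambda\eta,\pm\lambda)\,d\lambda .
\end{equation}
Fix an even $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$, and put
\[
 g^\pm(z,\eta)=F(z,\eta,\pm1)+\int_1^\infty\lambda^{-m-1}\chi(\lambda\eta)E(z,\lambda\eta,\pm\lambda)\,d\lambda .
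\]
By the rapid decrease of $E$, this is smooth in $(z,\eta)$, including at $\eta=0$. Taking $\eta=1/\tau$ in \eqref{eq:ray} gives
\[
 P_{\pm\tau}b=\tau^mg^\pm(\,\cdot\,,1/\tau)+O(\tau^{-\infty})\quad\text{in }C^\infty(\RR^n).
\]
Taylor's formula now gives the expansion for each $b$, and the Banach--Steinhaus theorem gives equicontinuity. Differentiating \eqref{eq:ray} at $\eta=0$, we find
\begin{equation}\label{eq:Dj}
 j!\,D_j^\pm b(z)=\partial_\eta^jg^\pm(z,0)=\lim_{\tau\to\infty}\tau^{j-m}\,\partial_t^jF(z,0,\pm\tau).
\end{equation}
In the chart \eqref{eq:chart}, $b(z')=b(\mathrm{Exp}(z,\delta_t\xi))$. So \eqref{eq:Dj} depends only on the $j$-jet of $b$ at $z$, and $D_j^\pm$ is a differential operator of order at most $j$.

Smoothing operators do not contribute to the expansion. If $P$ is even, we may therefore average $\PP$ and assume $\alpha_{-1*}\PP=\PP$. Then $F$ and $E$ are invariant under $(t,\sigma)\mapsto(-t,-\sigma)$. Hence $g^-(z,\eta)=g^+(z,-\eta)$, which gives \eqref{eq:parity}.
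\end{proof}

\begin{corollary}\label{cor:elliptic}
If $P\in\Psi^{2s}$ is coercive, the functions $D_0^\pm$ have positive real part.
\end{corollary}

\begin{proof}
Let $v=e^{\pm i\tau x}b$, with $b$ smooth and supported in a fixed compact set. Since $\|v\|^2_{-s}=(Bv,v)$ with $B\in\Psi^{-2s}$, Proposition \ref{prop:expansion} gives $\lim\tau^s\|v\|_{-s}\lesssim\|b\|_0$. Also $\|b\|_0^2\lesssim\|v\|_s\|v\|_{-s}$, so $\liminf\tau^{-s}\|v\|_s\gtrsim\|b\|_0$. Divide \eqref{eq:garding} by $\tau^{2s}$ and let $\tau\to\infty$. The result is $\re(D_0^\pm b,b)\gtrsim\|b\|_0^2$.
\end{proof}

\subsection{Mixed Sobolev spaces}

Let $\cK^{\nu,N}=H^\nu(\RR_x;H^N(\RR_y^{n-1}))$, formed from the ordinary Sobolev spaces, with norm $|\cdot|_{\nu,N}$. Let $\cK^\nu$ be the Fr\'echet space $\bigcap_N\cK^{\nu,N}$. An operator has \emph{normal order $m$} if it maps $\cK^\nu$ continuously to $\cK^{\nu-m}$ for every $\nu$.

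\begin{lemma}\label{lem:normal_order}
Let $P\in\Psi^m$ have compactly supported kernel. Then $P$ has normal order $m$. Modulo operators of normal order $m-N$,
\begin{equation}\label{eq:one_dim}
 P\equiv\sum_{j<N}\sum_{|\beta|\leq j}a_{j\beta}(x,y,D_x)\,\partial_y^\beta .
\end{equation}
Here $a_{j\beta}$ is smooth, has compact support in $(x,y)$, and equals $a^\pm_{j\beta}|\tau|^{m-j}$ for $\pm\tau\geq1$, where $a_{j\beta}^\pm$ is the coefficient of $\partial_y^\beta$ in $D_j^\pm$.
\end{lemma}

\begin{proof}
Let $v$ be a Schwartz function and $\hat v$ its Fourier transform in $x$. Regarding $\hat v(\tau,\cdot)$ as a function on $\RR^n$ independent of $x$, we have
\[
 Pv=\frac1{2\pi}\int e^{i\tau x}P_\tau\hat v(\tau,\cdot)\,d\tau .
\]
The difference $R$ of the two sides of \eqref{eq:one_dim} is given by the same formula, with a family $R_\tau$ in place of $P_\tau$. The operators $\ip{\tau}^{N-m}R_\tau$ are equicontinuous, and their values are supported in a fixed compact set. So for all $k,l$ there is $k'$ such that
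\[
 \|\widehat{Rv}(\tau',\cdot)\|_{H^k}\lesssim\int\ip{\tau'-\tau}^{-l}\ip{\tau}^{m-N}\|\hat v(\tau,\cdot)\|_{H^{k'}}\,d\tau .
\]
For large $l$, the inequalities of Peetre and Young give $|Rv|_{\nu-m+N,k}\lesssim|v|_{\nu,k'}$. The first assertion is the case $N=0$.
\end{proof}

\begin{corollary}\label{cor:compare}
For each $\nu$ and each compact set there is $N$ such that
\[
 |v|_{\nu,-N}\lesssim\|v\|_\nu\lesssim|v|_{\nu,N}
\]
for all distributions $v$ supported in that set.
\end{corollary}

\begin{proof}
The second inequality follows from Lemma \ref{lem:normal_order}, applied to a cut-off of $\Lambda_\nu$. The first follows by duality from the second for $-\nu$.
\end{proof}

\section{Tangential regularity}\label{sec:tangential}

\subsection{Commutators}

\begin{lemma}\label{lem:commutator}
Let $P\in\Psi^m$ and $|\gamma|=k\geq1$. There are $A_\beta\in\Psi^{m-1}$ and $B_\beta\in\Psi^m$ with
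\[
 [\partial_y^\gamma,P]=\sum_{|\beta|=k}A_\beta\partial_y^\beta+\sum_{|\beta|<k}B_\beta\partial_y^\beta .
\]
There is a formula of the same kind with all the derivatives on the left.
\end{lemma}

\begin{proof}
The second assertion follows from the first by taking adjoints, and the first follows by induction from the case $k=1$. The bundles $H_j$ are trivial on $\RR^n$, so by (P1) we may assume that $\PP$ is supported in one chart \eqref{eq:chart}. There it is a smooth family $\kappa(z,t)$ of distributions in $\xi$, and $Pv(z)=\ip{\kappa(z,1),v(\mathrm{Exp}(z,\cdot))}$. Therefore
\[
 \partial_{y_i}Pv=\ip{\partial_{y_i}\kappa,v\circ\mathrm{Exp}}+\sum_l\ip{\kappa,(\partial_{y_i}\mathrm{Exp}_l)\,(\partial_{z_l}v)\circ\mathrm{Exp}} .
\]
Differentiation in $z$ commutes with the zoom action in the chart, so the first term defines an operator in $\Psi^m$. Since $\mathrm{Exp}(z,0)=z$, we have $\partial_{y_i}\mathrm{Exp}_l=\partial_{y_i}z_l+\phi_l(z,z')$ with $\phi_l$ vanishing on the diagonal. By (P3), the second term is $P\partial_{y_i}v+\sum_lA_l\partial_{z_l}v$ with $A_l\in\Psi^{m-1}$. Finally $\partial_x\in\Psi^1$, so the summand with $z_l=x$ lies in $\Psi^m$.
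\end{proof}

\subsection{A tangential mollifier}

Let $\Delta=-\sum\partial_{y_i}^2$. The operator $(1+\eps^2\Delta)^{-1}$ is convolution in $y$ with a rescaled Bessel kernel. Multiply this kernel by a fixed function in $C_c^\infty(\RR^{n-1})$ equal to $1$ near $0$, and call the resulting operator $J_\eps$. The part removed is $O(\eps^\infty)$ in the Schwartz space. Hence
\[
 (1+\eps^2\Delta)J_\eps=1+S_\eps,
\]
where $S_\eps$ is convolution in $y$ with a function that has fixed compact support and is $O(\eps^\infty)$ in $C^\infty$. The operators
\[
 J_\eps^\beta=(\eps\partial_y)^\beta J_\eps,\qquad|\beta|\leq2,
\]
are uniformly bounded on each $\cK^{\nu,N}$. They preserve support in $\{x\geq0\}$ and in $\{x\leq0\}$.

Let $P\in\Psi^m$ have compactly supported kernel. Computing $J_\eps P(1+\eps^2\Delta)J_\eps$ in two ways gives
\begin{equation}\label{eq:resolvent}
 [P,J_\eps]=-\eps^2J_\eps[P,\Delta]J_\eps+E_\eps,\qquad E_\eps=J_\eps PS_\eps-S_\eps PJ_\eps .
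\end{equation}
By Lemma \ref{lem:normal_order} for $P^*$ and duality, $P$ maps each $\cK^{\nu,-N}$ into some $\cK^{\nu-m,-N''}$. Together with Lemma \ref{lem:normal_order} for $P$, this shows that
\begin{equation}\label{eq:error}
 |E_\eps v|_{\nu-m,N'}\lesssim|v|_{\nu,-N}\qquad\text{for all }N,N',
\end{equation}
uniformly in $\eps$.

\begin{lemma}\label{lem:mollifier}
Let $\nu\in\RR$. The following estimates hold uniformly for small $\eps$ and for $v$ supported in a fixed compact set.
\begin{enumerate}
\item[(a)] $\|J_\eps^\beta v\|_\nu\lesssim\|v\|_\nu$ for $|\beta|\leq2$.
\item[(b)] For $P\in\Psi^m$ and any $N$,
\[
 \|[P,J_\eps]v\|_{\nu-m}\lesssim\|J_\eps v\|_{\nu-1}+\eps\|J_\eps v\|_\nu+|v|_{\nu,-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All supports stay in a fixed compact set, so we may cut off $\Lambda=\Lambda_\nu$ and $P$ to have compactly supported kernels.

(a) By density we may assume that $v$ is smooth. Put $\cN_\mu=\sum_{|\beta|\leq2}\|J_\eps^\beta v\|_\mu$. By \eqref{eq:resolvent},
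\[
 \Lambda J_\eps^\beta v=[\Lambda,(\eps\partial_y)^\beta]J_\eps v+J_\eps^\beta\Lambda v-J_\eps^\beta\,\eps^2[\Lambda,\Delta]J_\eps v+(\eps\partial_y)^\beta E_\eps v .
\]
We estimate the four terms in $L^2$. The first and third are $\lesssim\cN_{\nu-1}+\eps\cN_\nu$, by Lemma \ref{lem:commutator} with derivatives on the right. The second and fourth are $\lesssim\|v\|_\nu$, by \eqref{eq:error} and Corollary \ref{cor:compare}. Thus
\[
 \cN_\nu\lesssim\|v\|_\nu+\cN_{\nu-1}+\eps\cN_\nu .
\]
For large $N$ and any $\eta>0$, Ehrling's lemma gives
\[
 \cN_{\nu-1}\leq\eta\,\cN_\nu+C_\eta\sum_\beta|J_\eps^\beta v|_{\nu,-N}\leq\eta\,\cN_\nu+C'_\eta\|v\|_\nu .
\]
For small $\eta$ and $\eps$ we can absorb the terms in $\cN_\nu$.

(b) Lemma \ref{lem:commutator}, now with derivatives on the left, gives
\[
 \eps^2J_\eps[P,\Delta]=\sum_{|\beta|=2}J_\eps^\beta A_\beta+\sum_{|\beta|<2}\eps^{2-|\beta|}J_\eps^\beta B_\beta .
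\]
Insert this in \eqref{eq:resolvent}, and apply (a), \eqref{eq:error} and Corollary \ref{cor:compare}.
\end{proof}

\begin{corollary}\label{cor:density}
Every $v\in W^s_c$ supported in $\overline\Omega$ is a limit in $W_c^s$ of functions in $C_c^\infty(\Omega)$.
\end{corollary}

\begin{proof}
We have $J_\eps v\to v$ in $W^s_c$ for smooth $v$, and hence for all $v$ by Lemma \ref{lem:mollifier}(a). Each application of $J_\eps$ gains two derivatives in $y$. Repeating this finitely often, we may assume that $v\in\cK^{s,N}$ with $N$ as large as we wish, and a cut-off keeps the supports fixed. In $\cK^{s,N}$ we can translate in $x$ and mollify. Corollary \ref{cor:compare} completes the proof.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:tangential}
Let $P\in\Psi^{2s}$ be coercive. Let $u\in W^s_\loc$ be supported in $\overline\Omega$, and suppose that $Pu=f$ on $\Omega$ with $f\in C^\infty(\RR^n)$. Then $\zeta u\in\cK^s$ for all $\zeta\in C_c^\infty(\RR^n)$.
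\end{proposition}

\begin{proof}
By Corollary \ref{cor:compare} it suffices to show that $\partial_y^\gamma u\in W^s_\loc$ for all $\gamma$. Assume this for $|\gamma|<k$. Let $\mathcal W$ be the set of distributions $\zeta\partial_y^\gamma u$ with $\zeta\in C_c^\infty$ and $|\gamma|=k$. Each $w\in\mathcal W$ has the form $\partial_{y_i}v_1+v_2$ with $v_1,v_2\in W^s_c$. So $w$ lies in $W_c^{s-r}$ and in some $\cK^{s,-N}$, and Lemma \ref{lem:mollifier}(a) gives
\begin{equation}\label{eq:start}
 \|J_\eps w\|_s\lesssim\eps^{-1},\qquad
 \|J_\eps w-w\|_{s-3r}=\|S_\eps w-\eps^2\Delta J_\eps w\|_{s-3r}\lesssim\eps^2 .
\end{equation}
In this proof, constants may depend on $w$.

By Lemma \ref{lem:commutator}, (P3) and the inductive hypothesis, we have on $\Omega$
\[
 Pw=h:=g+\sum_iA_iw_i,
\]
with $g\in W_c^{-s}$ and finitely many $A_i\in\Psi^{2s-1}$ and $w_i\in\mathcal W$. Therefore $PJ_\eps w=J_\eps h+[P,J_\eps]w$ on $\Omega$. Lemma \ref{lem:mollifier} bounds the $W^{-s}$-norm of the right side by a multiple of
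\[
 1+\sum_i\|J_\eps w_i\|_{s-1}+\|J_\eps w\|_{s-1}+\eps\|J_\eps w\|_s .
\]
By Corollary \ref{cor:density} we may test the equation against $J_\eps w$. For small $\eps$, coercivity then yields
\begin{equation}\label{eq:energy}
 \|J_\eps w\|_s\lesssim1+\|J_\eps w\|_{s-1}+\sum_i\|J_\eps w_i\|_{s-1}.
\end{equation}

The $w_i$ have larger supports than $w$, so we cannot absorb them. We improve the rate in \eqref{eq:start} instead. Suppose, for some $\theta\geq0$, that $\|J_\eps w\|_s\lesssim\eps^{-\theta}$ for all $w\in\mathcal W$. By \eqref{eq:interp} and \eqref{eq:start},
\[
 \|J_\eps w-J_{2\eps}w\|_{s-1}\lesssim\eps^{-\theta+\frac2{3r}}\leq\eps^{-\theta'+\frac1{6r}},
 \qquad\theta'=\max\Big(0,\theta-\frac1{2r}\Big).
\]
Summing over the scales $\eps,2\eps,4\eps,\dots$ up to a fixed one gives $\|J_\eps w\|_{s-1}\lesssim\eps^{-\theta'}$ for all $w\in\mathcal W$. By \eqref{eq:energy}, our supposition therefore holds with $\theta'$ in place of $\theta$. Starting from $\theta=1$, we reach $\theta=0$ in $2r$ steps. So $J_\eps w$ is bounded in $W^s_c$, and $w\in W^s_c$.
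\end{proof}

\section{Normal regularity}\label{sec:normal}

\subsection{Reduction to order zero}

We use the one-variable form $\Xi_\pm^\mu=(1\pm\partial_x)^\mu$ of the order-reducing operators of \cite{Esk81,Gru15}. These have symbols $(1\pm i\tau)^\mu$ and normal order $\mu$. They act at fixed $y$ and are pseudolocal in $x$, and $\Xi_\pm^\mu$ preserves support in $\{\pm x\geq0\}$. If $v$ is supported in $\{x\geq0\}$, then for $x>0$
\begin{equation}\label{eq:abel}
 \Xi_+^{-s}v(x,y)=\frac{x^s}{\Gamma(s)}\int_0^1(1-\theta)^{s-1}e^{-(1-\theta)x}\,v(\theta x,y)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:factor}
Let $P\in\Psi^{2s}$ have compactly supported kernel, and put $T=\Xi_-^{-s}P\,\Xi_+^{-s}$. If \eqref{eq:parity} holds, then for every $N\geq1$
\begin{equation}\label{eq:T}
 T=D_0^++\sum_{0<l<N}C_l\,\Xi_+^{-l}+R_N,
\end{equation}
where the $C_l$ are differential operators in $y$ with coefficients in $C_c^\infty(\RR^n)$, and $R_N$ has normal order $-N$. If we only assume $D_0^+=D_0^-$, then \eqref{eq:T} holds for $N=1$.
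\end{lemma}

\begin{proof}
Use \eqref{eq:one_dim}. Condition \eqref{eq:parity} gives $a_{j\beta}=a_{j\beta}^+|\tau|^{2s}\tau^{-j}$ for $|\tau|\geq1$. We apply the classical composition formula on $\RR_x$, with $y$ as a parameter. It expands the symbol of $\Xi_-^{-s}a_{j\beta}(x,y,D_x)\Xi_+^{-s}$ in constant multiples of
\[
 (\partial_x^ka_{j\beta}^+)\,(1-i\tau)^{-k}\,\tau^{-j}\,(1+\tau^{-2})^{-s},\qquad k\geq0 .
\]
Each of these has a single expansion in the powers $(1+i\tau)^{-l}$, $l\geq j+k$, valid at both $\tau=+\infty$ and $\tau=-\infty$. This proves \eqref{eq:T}. For $N=1$ only $j=0$ is involved.
\end{proof}

\subsection{The regularity theorem}

For $0<R\leq\infty$ put $\Omega_R=\{0<x<R,\ |y|<R\}$. We say that $v$ is \emph{of class $\nu$ on $\Omega_R$} if $\partial_y^\beta v\in L^2(\{|y|<R\};H^\nu(0,R))$ for all $\beta$. Functions of class $\nu$ for every $\nu$ are smooth up to $x=0$. Since $(1+\partial_x)\Xi_+^{-1}v=v$, the operator $\Xi_+^{-1}$ takes elements of $\cK^0$ of integer class $k\geq0$ to elements of class $k+1$.

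\begin{theorem}\label{thm:main}
Let $P\in\Psi^{2s}$, $s>0$, satisfy $D_0^+=D_0^-$.
\begin{enumerate}
\item[(a)] Let $w\in C_c^\infty(\RR^n)$. Then $x_+^sw\in W^s_c$. If $s<1$, then $P(x_+^sw)$ is bounded on $\Omega$. If \eqref{eq:parity} holds, then $P(x_+^sw)|_\Omega$ is smooth up to the boundary for any $s$.
\item[(b)] Let $P$ be coercive and let $u$ be as in Proposition \ref{prop:tangential}. Then $u/x^s$ is locally H\"older continuous on $\overline\Omega$ of every order $\gamma<1$. If \eqref{eq:parity} holds, then $u/x^s\in C^\infty(\overline\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $P$ on both sides by a cut-off equal to $1$ on a large set, we may use Lemma \ref{lem:factor}.

(a) By Taylor's formula, $x_+^sw$ is a finite sum of functions $w_k(y)x_+^{s+k}e^{-x}$ and an element of $\cK^{s+N}$ supported in $\overline\Omega$, where $N$ is arbitrary. The operator $\Xi_+^s$ takes $x_+^{s+k}e^{-x}$ to a positive multiple of $x_+^ke^{-x}$. So $v=\Xi_+^s(x_+^sw)$ is of every class on $\Omega_\infty$, and lies in $\cK^\nu$ for $\nu<\frac12$. In particular $x_+^sw\in\cK^s$, and so $x_+^sw\in W^s_c$.

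By \eqref{eq:T}, $Tv$ is of class $1+\nu$ on $\Omega_\infty$. Since $\Xi_-^s$ preserves support in $\{x\leq0\}$, the distribution $P(x_+^sw)=\Xi_-^sTv$ is of class $1+\nu-s$. If $s<1$ we can make this exceed $\frac12$, which gives boundedness. Under \eqref{eq:parity}, $Tv$ and $\Xi_-^sTv$ are of every class.

(b) Fix $R<\infty$ and the box $B=\{|x|\leq R,\ |y|\leq R\}$. Let $\zeta\in C_c^\infty$ equal $1$ near $B$. By Proposition \ref{prop:tangential}, $v=\Xi_+^s\zeta u$ lies in $\cK^0$, and it is supported in $\overline\Omega$. By pseudolocality, $P\zeta u$ is the sum of a function in $C_c^\infty$, a distribution supported in $\{x\leq0\}$, and an element of $\cK^{-s}$ vanishing near $B$. Hence $Tv=\Xi_-^{-s}P\zeta u$ is of every class on $\Omega_R$. Now write
\begin{equation}\label{eq:bootstrap}
 D_0^+v=Tv-\sum_{0<l<N}C_l\,\Xi_+^{-l}v-R_Nv ,
\end{equation}
and recall from Corollary \ref{cor:elliptic} that $D_0^+\neq0$ on $B$.

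Suppose that \eqref{eq:parity} holds. If $v$ is of class $k$ on $\Omega_R$, then \eqref{eq:bootstrap} with $N=k+1$ shows that it is of class $k+1$. So $v$ is smooth up to the boundary, and by \eqref{eq:abel} so is $u/x^s$.

In general, \eqref{eq:bootstrap} with $N=1$ shows that $v$ is of class $1$ on $\Omega_R$. Fix $0<\nu<\frac12$. Extension by zero is bounded on $H^\nu$, so in the interior of $B$ the function $v$ is locally in $\cK^\nu$, and $u$ is locally in $\cK^{s+\nu}$. As $R$ was arbitrary, $\zeta u\in\cK^{s+\nu}$, and thus $v\in\cK^\nu$. A second use of \eqref{eq:bootstrap} shows that $v$ is of class $1+\nu$. So $v$ is H\"older continuous of order $\frac12+\nu$ up to the boundary, and \eqref{eq:abel} gives the same for $u/x^s$.
\end{proof}

Together with Proposition \ref{prop:expansion}, this proves the first assertion of Theorem \ref{thm:filtered}.

\subsection{Powers of a sub-Laplacian}

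Let $M$ be closed, let $H_1$ generate the filtration, and let $\cL=\sum X_j^*X_j$, where the $X_j$ span $H_1$. By \cite[Theorem 2]{DH20}, $\cL^\mu\in\Psi^{2\mu}$ for all real $\mu$, where powers are taken to vanish on $\ker\cL$. Thus $\cL^{s/2}$ has the parametrix $\cL^{-s/2}$, and $\cL^s$ is coercive. The following lemma completes the proof of Theorem \ref{thm:filtered}.

\begin{lemma}
In any boundary coordinates, $\cL^s$ satisfies \eqref{eq:parity}.
\end{lemma}

\begin{proof}
We have $\cL_\tau=c\tau^2+\tau A+\cL$, where $c=\sum(X_jx)^2>0$ and $A$ is a differential operator. So $\cL$ satisfies \eqref{eq:parity}, and composition with $\cL$ preserves it. We may therefore assume that $0<s<1$, and use the standard resolvent expansion.

For $b\in C_c^\infty$, $\lambda>0$ and $|\tau|\geq1$, put $b_{-1}=0$ and
\[
 b_0=\frac{b}{c\tau^2+\lambda},\qquad b_j=-\frac{\tau Ab_{j-1}+\cL b_{j-2}}{c\tau^2+\lambda}\quad(j\geq1).
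\]
Then $b_j$ is homogeneous of degree $-2-j$ in $(\tau,\lambda^{1/2})$ and has parity $(-1)^j$ in $\tau$. For $j\geq1$ it is $O(\lambda^{-2})$ as $\lambda\to\infty$. Moreover $(\cL_\tau+\lambda)\sum_{j<N}b_j-b=O((\tau^2+\lambda)^{-N/2})$. Since $\|\lambda(\cL+\lambda)^{-1}\|\leq1$, we obtain in $L^2$
\[
 \cL(\cL+\lambda)^{-1}(e^{i\tau x}b)=e^{i\tau x}\Big(b-\lambda\sum_{j<N}b_j\Big)+O\big((\tau^2+\lambda)^{-N/2}\big).
\]
Integrate against $\pi^{-1}\sin(\pi s)\lambda^{s-1}d\lambda$, with $N\geq2$. This expands $(\cL^s)_\tau b$ in terms of degree $2s-j$ and parity $(-1)^j$ in $\tau$, with error $O(|\tau|^{2s-N})$ in $L^2$. These terms must be those of Proposition \ref{prop:expansion}.
\end{proof}

\section{Operators on Carnot groups}\label{sec:carnot}

Let $G$ be a Carnot group and $K$ an admissible kernel. We write $B_\rho(z)$ for metric balls and $B_\rho=B_\rho(e)$. For a left-invariant frame, the chart \eqref{eq:chart} is the global chart $(g,h,t)\mapsto(g,g\,\delta_th,t)$.

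\subsection{Membership in the calculus}

The distribution
\[
 \ip{\kappa,\phi}=\mathrm{p.v.}\int(\phi(e)-\phi(h))K(h)\,dh
\]
satisfies $\delta_{\lambda*}\kappa=\lambda^{2s}\kappa$ for $\lambda>0$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $e$ and invariant under inversion and $\delta_{-1}$. Then $\delta_{\lambda*}(\chi\kappa)-\lambda^{2s}\chi\kappa$ is smooth. So the constant family $\chi\kappa$ defines an operator $P\in\Psi^{2s}$, which is even if $K$ is even. The difference $P-L_K$ is convolution with $(1-\chi)K$. It maps $L^1((1+|g|)^{-Q-2s}dg)$ continuously into $C^\infty(G)$.

\begin{lemma}\label{lem:gagliardo}
A compactly supported $v\in L^2$ lies in $W^s_c$ if and only if $[v]_s<\infty$. The operator $P$ is coercive, and $D_0^+=D_0^-$ in any boundary coordinates.
\end{lemma}

\begin{proof}
Let $v$ be smooth and supported in a fixed compact set. Since
\[
 (L_Kv,v)=\tfrac12\iint|v(g)-v(gh)|^2K(h)\,dg\,dh\asymp[v]_s^2,
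\]
we have $[v]_s\lesssim\|v\|_s$. For the converse, recall from \cite[\S3]{Fol75} that $\cL^{-s/2}$ is convolution with a kernel that is smooth off $e$ and homogeneous of degree $s-Q$. As above, its part near $e$ defines an element of $\Psi^{-s}$. The remaining part maps $L^2$ to $C^\infty$, because $s<Q/2$. Using the spectral theorem and Jensen's inequality, we get
\begin{align*}
 \|v\|_s^2\lesssim\|\cL^{s/2}v\|_{L^2}^2&=c\int_0^\infty\|v-e^{-t\cL}v\|_{L^2}^2\,\frac{dt}{t^{1+s}}\\
 &\leq c\int_G\|v-v(\cdot\,h)\|_{L^2}^2\int_0^\infty p_t(h)\,\frac{dt}{t^{1+s}}\,dh\lesssim[v]_s^2 .
\end{align*}
This proves coercivity. It also proves the first assertion, since mollification by left translations does not increase $[\cdot]_s$.

At $t=0$ the function $\Phi$ is $\ell_g(h)=\partial_t|_{t=0}\,x(g\,\delta_th)$, a linear function of the first layer. The function \eqref{eq:F} is then $b(g)\ip{\chi\kappa,e^{i\sigma\ell_g}}$. It is even in $\sigma$, because $\chi\kappa$ is invariant under inversion. Now apply \eqref{eq:Dj}.
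\end{proof}

Parts (b) and (c) of Theorem \ref{thm:carnot} now follow from Theorem \ref{thm:main}(b).

\subsection{Two local estimates}

For the rest of the proof fix $0<\alpha<s$, and put
\[
 \|v\|_{z,\rho}=\Big(\rho^{-Q}\int_{B_\rho(z)}|v|^2\Big)^{1/2},\qquad
 \|v\|_*=\sup_{R\geq1}R^{-s-\alpha}\|v\|_{e,R}.
\]
Since $s+\alpha<2s$, we have for $R\geq1$
\begin{equation}\label{eq:tail}
 \int_{|g|>R}|v|\,|g|^{-Q-2s}\,dg\lesssim R^{\alpha-s}\|v\|_* .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\|v\|_*<\infty$, and suppose that $|L_Kv|\leq A$ on an open set $O$.
\begin{enumerate}
\item[(a)] If $\zeta\in C_c^\infty(G)$ and $\zeta v$ lies in the closure of $C_c^\infty(O)$ in $W^s_c$, then $\|\zeta v\|_s\leq C_\zeta(A+\|v\|_*)$, with $C_\zeta$ independent of $O$.
\item[(b)] If $O=B_2$, then $\|v\|_{C^\alpha(B_1)}\lesssim A+\|v\|_*$, for the Carnot--Carath\'eodory distance.
\end{enumerate}
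\end{lemma}

\begin{proof}
By \eqref{eq:tail}, $|Pv|\lesssim A+\|v\|_*$ on the intersection of $O$ with a fixed ball.

(a) We have $P\zeta v=\zeta Pv+[P,\zeta]v$. By (P3), $[P,\zeta]$ maps $L^2_\loc$ to $W_c^{1-2s}\subset W_c^{-s}$. Test against $\zeta v$ and use coercivity.

(b) In a nontrivial irreducible unitary representation $\pi$, every smooth vector $\xi\neq0$ satisfies
\[
 (\pi(\kappa)\xi,\xi)=\tfrac12\int\|\xi-\pi(h)\xi\|^2K(h)\,dh>0 .
\]
By (S2), $P$ has a left parametrix $E=\mathbb E_1\in\Psi^{-2s}$. By pseudolocality, it suffices to show that $E$ maps $L^\infty_c$ to $C^\alpha_\loc$. The density $\mathbb F=\alpha_{2*}\mathbb E-2^{-2s}\mathbb E$ is smooth. Iterating $\mathbb E_{2t}=\mathbb F_t+2^{-2s}\mathbb E_t$ gives
\[
 E=\sum_{j\geq0}2^{-2sj}\,\mathbb F_{2^{-j-1}} .
\]
Here $\mathbb F_tf(g)=\int\psi(g,h,t)f(g\,\delta_th)\,dh$, with $\psi$ smooth and compactly supported in $h$, locally uniformly in $(g,t)$. For $g,a$ in bounded sets and $0<t\leq1$, it follows that $|\mathbb F_tf(g)|\lesssim\|f\|_\infty$ and
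\[
 |\mathbb F_tf(ga)-\mathbb F_tf(g)|\lesssim\min(1,|a|/t)\|f\|_\infty\leq(|a|/t)^\alpha\|f\|_\infty .
\]
The series therefore converges in $C^\alpha_\loc$.
\end{proof}

\section{Bounded data}\label{sec:bounded}

\subsection{A Liouville theorem}

Let $\ell\neq0$ be a linear function of the first layer, and let $\Pi=\{\ell>0\}$. This half-space has no characteristic points.

\begin{proposition}\label{prop:liouville}
Let $v\in W^s_\loc(G)$ vanish outside $\Pi$, with $\|v\|_*<\infty$ and $L_Kv=0$ on $\Pi$. Then $v$ is a multiple of $\ell_+^s$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:density}, Lemma \ref{lem:local}(a) and \eqref{eq:tail}, the space $\cV$ of all such $v$ is complete for $\|\cdot\|_*$. Fix $\alpha<\gamma<1$. By Theorem \ref{thm:main}(b), there is a compact neighbourhood $U$ of $e$ in $\overline\Pi$ such that $v/\ell^s$ lies in the Euclidean space $C^\gamma(U)$ for all $v\in\cV$. By the closed graph theorem, its norm there is $\lesssim\|v\|_*$.

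For $R\geq1$, the function $R^{-s-\alpha}v\circ\delta_R$ lies in $\cV$ and has norm at most $\|v\|_*$. Apply the H\"older estimate to it at the points $e$ and $\delta_{1/R}h$, where $h\in\Pi$ is fixed and $R$ is large. Writing $w=v/\ell^s$, we obtain
\[
 R^{-\alpha}|w(h)-w(e)|\leq C_hR^{-\gamma}\|v\|_* .
\]
Letting $R\to\infty$ shows that $w$ is constant.
\end{proof}

\subsection{Blow-up at the boundary}

Let $u$ be as in Theorem \ref{thm:carnot}(a). After multiplying by a cut-off, we may assume that $u\in W^s_c(G)$ and that $u$ vanishes outside $\Omega$. Put $\varphi=\zeta d_+^s$, where $\zeta\geq0$ is a cut-off supported in a boundary chart and equal to $1$ near $p$. By Theorem \ref{thm:main}(a), $\varphi\in W^s_c$ and $L_K\varphi$ is bounded on $\Omega$.

Let $\Sigma$ be a small compact neighbourhood of $p$ in $\partial\Omega$. As $\rho\to0$, the function $\rho^{-1}d(z\,\delta_\rho h)$ tends to a nonzero linear function $\ell_z(h)$ of the first layer, locally uniformly in $h$ and uniformly in $z\in\Sigma$. So for some small $\rho_0$,
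\begin{equation}\label{eq:phi}
 \|\varphi\|_{z,\rho}\asymp\rho^s,\qquad z\in\Sigma,\quad0<\rho\leq\rho_0 .
\end{equation}
Let $c_{z,\rho}$ be the number $c$ that minimizes $\|u-c\varphi\|_{z,\rho}$, and let $\omega(z,\rho)$ be the minimum. By \eqref{eq:phi} and the triangle inequality,
\begin{equation}\label{eq:dyadic}
 |c_{z,\rho}-c_{z,\rho'}|\lesssim\rho^{-s}\big(\omega(z,\rho)+\omega(z,\rho')\big),\qquad\rho\leq\rho'\leq\min(2\rho,\rho_0).
\end{equation}
The next proof follows the scheme of \cite{RS16}, with $L^2$ norms.

\begin{lemma}\label{lem:blowup}
We have $\omega(z,\rho)\lesssim\rho^{s+\alpha}$ for $z\in\Sigma$ and $0<\rho\leq\rho_0$.
\end{lemma}

\begin{proof}
Let $\theta(\rho)$ be the supremum of $\sigma^{-s-\alpha}\omega(z,\sigma)$ over $z\in\Sigma$ and $\rho\leq\sigma\leq\rho_0$. It is finite and nonincreasing. Suppose that it is unbounded. Then there are $z_k\in\Sigma$ and $\rho_k\to0$ with
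\[
 \theta_k:=\theta(\rho_k)\to\infty,\qquad\omega(z_k,\rho_k)\geq\tfrac12\theta_k\rho_k^{s+\alpha}.
\]
Put $c_k=c_{z_k,\rho_k}$. Summing \eqref{eq:dyadic} gives $|c_{z_k,\rho}-c_k|\lesssim\theta_k\rho^\alpha$ for $\rho_k\leq\rho\leq\rho_0$. In particular $|c_k|\lesssim\theta_k$. Hence $\|u-c_k\varphi\|_{z_k,\rho}\lesssim\theta_k\rho^{s+\alpha}$ for these $\rho$. The same bound holds for $\rho>\rho_0$, since $u,\varphi\in L^2$. Define
\[
 v_k(h)=\frac{(u-c_k\varphi)(z_k\,\delta_{\rho_k}h)}{\theta_k\rho_k^{s+\alpha}},\qquad
 O_k=\{h:z_k\,\delta_{\rho_k}h\in\Omega\}.
\]
Then $\|v_k\|_*\lesssim1$ and $\|v_k\|_{e,1}\geq\frac12$. By the choice of $c_k$, the function $v_k$ is orthogonal in $L^2(B_1)$ to $\rho_k^{-s}\varphi(z_k\,\delta_{\rho_k}\,\cdot\,)$. It vanishes outside $O_k$. For each $R$ and large $k$, it satisfies $|L_Kv_k|\lesssim\rho_k^{s-\alpha}$ on $O_k\cap B_R$.

By Corollary \ref{cor:density} and Lemma \ref{lem:local}(a), the sequence $v_k$ is bounded in $W^s_\loc$. Passing to a subsequence, we have $z_k\to z$ and $v_k\to v$ in $L^2_\loc$, where $v\in W^s_\loc$ and $\|v\|_*<\infty$. The limit vanishes outside $\Pi=\{\ell_z>0\}$. By \eqref{eq:tail} we can pass to the limit in the equation, so $L_Kv=0$ on $\Pi$. Proposition \ref{prop:liouville} shows that $v$ is a multiple of $(\ell_z)_+^s$. But $v$ is orthogonal to this function in $L^2(B_1)$, and $\|v\|_{e,1}\geq\frac12$. This is a contradiction.
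\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carnot}(a)]
By Lemma \ref{lem:blowup} and \eqref{eq:dyadic}, the limit $c(z)=\lim_{\rho\to0}c_{z,\rho}$ exists and is bounded on $\Sigma$, and
\begin{equation}\label{eq:campanato}
 \|u-c(z)\varphi\|_{z,\rho}\lesssim\rho^{s+\alpha}\qquad\text{for all }\rho>0 .
\end{equation}
Comparing these estimates for $z$ and $z'$ at radii comparable to $|z^{-1}z'|$ gives $|c(z)-c(z')|\lesssim|z^{-1}z'|^\alpha$.

Let $g\in\Omega$ be close to $p$. Following a horizontal vector field transverse to $\partial\Omega$, we reach $z\in\Sigma$ with $|z^{-1}g|\lesssim d(g)$. Let $\rho=\rho(g)$ be a small fixed multiple of $d(g)$. Since $d$ is locally Lipschitz, $B_{2\rho}(g)\subset\Omega$ and $d\asymp\rho$ on this ball. The function
\[
 v(h)=\rho^{-s-\alpha}(u-c(z)\varphi)(g\,\delta_\rho h)
\]
satisfies $\|v\|_*\lesssim1$ by \eqref{eq:campanato}, and $|L_Kv|\lesssim\rho^{s-\alpha}$ on $B_2$. So it is bounded in $C^\alpha(B_1)$ by Lemma \ref{lem:local}(b). On $B_\rho(g)$, therefore, $u/d^s$ has bounded $C^\alpha$-seminorm and $|u/d^s-c(z)|\lesssim\rho^\alpha$.

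Take two such points $g,g'$. If $|g^{-1}g'|<\max(\rho(g),\rho(g'))$, the seminorm bound gives the H\"older estimate. Otherwise their boundary points satisfy $|z^{-1}z'|\lesssim|g^{-1}g'|$, and we obtain it by comparing with $c(z)$ and $c(z')$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Let $\Omega\subset G$ be bounded. The Lax--Milgram theorem gives a solution $u_\Omega$ of $L_Ku_\Omega=1$ in the closure of $C_c^\infty(\Omega)$ in $W^s_c$. Testing against negative parts gives the usual comparison principle in this space. Hence $u_\Omega\geq0$. If $p$ is non-characteristic and $\varphi$ is as in Section \ref{sec:bounded}, comparison also gives $u_\Omega\geq c\varphi$ for some $c>0$. Thus $u_\Omega/d^s$ is positive at $p$.

\subsection{Characteristic points}

The following applies in particular to $u_\Omega$. Recall that $d$ is a smooth defining function, so it is comparable to the Euclidean distance to the boundary.

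\begin{proposition}\label{prop:characteristic}
Let $G$ have step two and let $p\in\partial\Omega$ be characteristic. Let $u\geq0$ be a nonzero element of $L^1((1+|g|)^{-Q-2s}dg)$ with $L_Ku\geq0$ on $\Omega$. Then $u/d^s$ is unbounded in every neighbourhood of $p$.
\end{proposition}

\begin{proof}
Take $p=e$. As $\rho\to0$, the function $\rho^{-2}d\circ\delta_\rho$ tends to a polynomial whose restriction to the second layer is linear and nonzero. Choose a closed ball $B$, with centre $a\neq e$ and radius less than $|a|/4$, on which this polynomial is positive. Put $\rho_k=4^{-k}$. For $k\geq k_0$ the balls $B^k=\delta_{\rho_k}B$ are disjoint, and $0<d\lesssim\rho_k^2$ on $B^k$.

Let $\phi\geq0$ be smooth, nonzero and supported in $B$. Then $L_K\phi$ is bounded on $B$, and $L_K\phi\leq-c(1+|h|)^{-Q-2s}$ off $B$. Testing $L_Ku\geq0$ against $\phi\circ\delta_{1/\rho_k}$ gives
\[
 m_k:=\rho_k^{-Q-2s}\int_{B^k}u\ \gtrsim\ \int_{G\setminus B^k}\frac{u(g)\,dg}{(\rho_k+|g|)^{Q+2s}}\ \gtrsim\ \sum_{k_0\leq j<k}m_j .
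\]
The middle term is bounded away from zero for large $k$, so $m_k\to\infty$. If $u\lesssim d^s$ near $p$, then $m_k$ would be bounded.
\end{proof}

\subsection{Kernels that are not even}

\begin{example}\label{ex:odd}
Let $G$ be the first Heisenberg group, in exponential coordinates. Then $h^{-1}=-h$ and $\delta_{-1}h=(-h_1,-h_2,h_3)$. Put
\[
 N=\big((h_1^2+h_2^2)^2+h_3^2\big)^{1/4},\qquad K=N^{-4-2s}+\tfrac12h_1h_3N^{-7-2s}.
\]
This kernel is admissible. Let $\Omega$ be bounded, with $x=d=g_1+g_3$ near the non-characteristic point $e$. We claim that $u_\Omega/d^s$ is not smooth near $e$.

Write $x(g\,\delta_th)=x(g)+t\ell_g(h)+t^2q_g(h)+O(t^3)$ and $b(g\,\delta_th)=b(g)+tb_1(h)+O(t^2)$. The function \eqref{eq:F} satisfies
\[
 \partial_tF(g,0,\tau)+\partial_tF(g,0,-\tau)=2\ip{\chi\kappa,\,b_1\cos(\tau\ell_g)-\tau\,b(g)\,q_g\sin(\tau\ell_g)} .
\]
The first test function is odd under inversion and contributes nothing. By \eqref{eq:Dj}, $\frac12(D_1^++D_1^-)$ is therefore multiplication by a function $a$, and
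\[
 a(e)=\lim_{\tau\to\infty}\tau^{2-2s}\int\chi K\,h_3\sin(\tau h_1)\,dh .
\]
Only the second term of $K$ contributes. Integrating out $h_2$ and $h_3$ leaves the sine transform of a compactly supported function of $h_1$. This function differs from $c\sgn(h_1)|h_1|^{1-2s}$, $c>0$, by a smooth function. Its transform is asymptotic to a nonzero multiple of $\tau^{2s-2}$, so $a(e)\neq0$.

The computation in Lemma \ref{lem:factor} now gives
\[
 T=D_0^++C_1\Xi_+^{-1}+a\,(1-\partial_x^2)^{-1/2}+R_2 .
\]
Suppose that $u_\Omega/x^s$ is smooth near $e$, and put $v=\Xi_+^s\zeta u_\Omega$, where $\zeta$ has small support and equals $1$ near $e$. By the proof of Theorem \ref{thm:main}, both $v$ and $Tv$ are of every class on some $\Omega_R$. Hence $(1-\partial_x^2)^{-1/2}v$ is of class $2$ near $e$, and its $x$-derivative is bounded as $x\downarrow0$. On the other hand $u_\Omega/x^s>0$ at $e$, so $v$ has a nonzero jump across $x=0$. The kernel of $(1-\partial_x^2)^{-1/2}$ has a logarithmic singularity, so that derivative is unbounded. This contradiction proves the claim.
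\end{example}

\end{document}
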